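\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\def\kk{{\Bbbk}}
\def\D{{\mathcal D}}
\def\T{{\mathcal T}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\dA{{\mathscr A}}
\def\dB{{\mathscr B}}
\def\dC{{\mathscr C}}
\def\dE{{\mathscr E}}
\def\dR{{\mathscr R}}
\def\dS{{\mathscr S}}
\def\mI{{\mathsf I}}
\def\mJ{{\mathsf J}}
\def\mK{{\mathsf K}}
\def\mM{{\mathsf M}}
\def\mN{{\mathsf N}}
\def\mP{{\mathsf P}}
\def\mQ{{\mathsf Q}}
\def\mX{{\mathsf X}}
\def\cf{{\mathsf{cf}}}
\def\id{\operatorname{id}}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
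\def\Der{\operatorname{Der}}
\def\Ker{\operatorname{Ker}}
\def\Tr{\operatorname{Tr}}
\def\Cone{\operatorname{Cone}}
\def\Cob{\operatorname{Cob}}
\def\Brc{\operatorname{Bar}}
\def\Qcoh{\operatorname{Qcoh}}
\def\coh{\operatorname{coh}}
\def\RHom{{\mathbf R}\!\operatorname{Hom}}
\newcommand{\prf}{\operatorname{perf}\text{--}}
\newcommand{\Lot}{\otimes^{\mathbf L}}

\title{Smoothness of DG twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential graded algebras, twisted tensor products, smoothness, perfect modules}

\begin{document}

\begin{abstract}
Orlov's theorems on smoothness and regularity of twisted tensor products are extended to DG algebras that need not be finite-dimensional or proper. The assumption that the product has a smooth realization is replaced by a nilpotency condition, which is shown to be necessary as well. We also prove that every proper DG algebra is quasi-isomorphic to a DG twisted tensor product of two smooth and proper DG algebras, and deduce that the realization assumption cannot simply be omitted.
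\end{abstract}

\maketitle

\section*{Introduction}

Smoothness of a DG algebra is a condition on its diagonal bimodule, and it is usually harder to verify than a condition on one-sided modules. It is therefore useful to know which constructions preserve it. Tensor products over the base field and gluings along perfect bimodules do so, with no finiteness assumptions on the algebras \cite{Lu,LS1}.

Orlov \cite{Or23} added a third construction, which generalizes the twisted tensor products of \cite{CSV}. Its input is a DG algebra $\dR$, a DG $\dR$--ring $\dA$ with an augmentation $\pi_A:\dA\to\dR$, and a DG $\dR$--ring $\dB$. Its output is a DG algebra $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$, in which the multiplication is twisted by $\tau$ and the differential by $\nabla$, together with a projection $p_B:\dC\to\dB$. Two theorems of \cite{Or23} transfer smoothness or regularity from $\dB$ to $\dC$ when $\dR$ is a perfect $\dA$--module. Theorem 3.13 assumes that all the algebras are finite-dimensional and that $\Ker p_B$ lies in the external radical. Theorem 2.16 assumes that they are proper, that $p_B$ is respectable, and that $\dC$ has a smooth (or regular) realization. The last condition means that $\prf\dC$ is already known to embed into a smooth (or regular) proper category. Both proofs depend on such an embedding, which does not exist for every proper DG algebra \cite{Ef}. The sequel \cite{Or24} uses the finite-dimensional theorem, and we know of no later strengthening of either statement.

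The first aim of this paper is to prove these theorems without finite-dimensionality, properness or realizations. We show that if the ideal $\mI=\Ker p_B$ is nilpotent, then $\dC$ is smooth exactly when $\dB\Lot_{\dC}\dB$ is a perfect $\dB$--bimodule. It is enough that $\mI$ be h-nilpotent, i.e. that some derived tensor power of the inclusion $\mI\to\dC$ vanish. Suppose further that $\dB$ is smooth, that $\dR$ is perfect over $\dA$, and that $\dR\Lot_{\dA}\dC\cong\dB$. Then h-nilpotency of $\mI$ is necessary and sufficient for $\dC$ to be smooth with $\dB$ as a generator of $\prf\dC$. There is a parallel criterion for regularity (see Theorem \ref{main} and its corollaries). For example, when $\nabla=0$, the product is smooth as soon as $\dA$ and $\dB$ are smooth, $\dR$ is proper and $\Ker\pi_A$ is nilpotent.

The condition $\dR\Lot_{\dA}\dC\cong\dB$ needs a comment. It is used in the proofs of \cite{Or23}, but it is not among the hypotheses there. It holds automatically for $\nabla=0$ and in other common situations (Proposition \ref{tor}), so the examples of \cite[Sec.~4]{Or23} and \cite{Or24} are not affected. For general $\nabla$ it may fail, and a six-dimensional example shows that both theorems are then false as stated (Example \ref{six}).

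One may next ask whether the realization hypothesis can be deleted from the corrected Theorem 2.16 with nothing put in its place. Our second aim is to show that it cannot. We prove that every proper DG algebra is quasi-isomorphic to a product $\dA\otimes^{\nabla,\tau}_{\kk}\dB$ that is semi-flat over $\dA$, with both factors smooth and proper (Theorem \ref{univ}). Up to quasi-isomorphism, $\dA$ is a finite-dimensional graded algebra with two vertices and $\dB$ is a graded matrix algebra. Over any field of characteristic zero this yields a product of smooth and proper DG algebras which satisfies all the remaining hypotheses and is not even regular. Over any imperfect field it yields one that is regular but not smooth (Theorem \ref{sharp}). The cases that remain undecided are listed in Section \ref{final}.

Several ideas are borrowed. The notion of h-nilpotency is a bimodule version of descendability, or nil-faithfulness, in the sense of Mathew \cite{Ma} and Balmer \cite{Ba}. For the radical of a finite-dimensional DG algebra with separable semisimple part, the one-sided case of Lemma \ref{reflect} is due to Goodbody \cite{Go}. Proposition \ref{forms} combines relative differential forms \cite{CQ,Roi} with the idea of a cleft coalgebra extension \cite{BM}. The auxiliary DG algebra in Section \ref{secK3} models the torsion objects of a curved formal deformation, as in \cite{LV} and \cite[Appendix]{Te}. Its choice is suggested by the scarcity of sheaves on generic deformations of K3 surfaces \cite{HMS}.

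\section{Preliminaries}

\subsection{DG algebras and perfect modules}

We work over a field $\kk$, and $\otimes$ means $\otimes_{\kk}$. DG algebras are unital and $\mathbb Z$--graded, modules are right modules unless stated otherwise, and commutators are graded. We write $\D(\dC)$ for the derived category of $\dC$. It contains the subcategory $\prf\dC$ of perfect (equivalently, compact) modules and the subcategory $\D_{\cf}(\dC)$ of modules with finite-dimensional total cohomology. For semi-free, semi-projective and semi-flat modules see \cite{Ke} and \cite[Sec.~1]{Or23}. Statements of \cite{Or23} are quoted from its arXiv version.

For an object $G$ of a triangulated category, $\langle G\rangle_n$ consists of the objects built from $G$ by shifts, finite sums, summands and at most $n-1$ cones. The object $G$ {\sf generates} the union of these subcategories. It is a {\sf strong generator} if one of them is the whole category, and then every generator is strong.

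Put $\dC^e=\dC^{\circ}\otimes\dC$. The DG algebra $\dC$ is {\sf proper} if $\dC\in\D_{\cf}(\dC)$, {\sf smooth} if $\dC\in\prf\dC^e$, and {\sf regular} if $\prf\dC$ has a strong generator. We use the following facts, which are collected in \cite[Sec.~1.3]{Or23}.
\begin{itemize}
\item[(F1)] If $\dC$ is smooth, then $\dC^e$ is smooth, $\dC$ is regular, and $\D_{\cf}(\dC)\subseteq\prf\dC$.
\item[(F2)] If $\dC$ is proper and regular, then $\D_{\cf}(\dC)=\prf\dC$ \cite{BV}.
\item[(F3)] If $\dC$ is proper, $\D_{\cf}(\dC)=\prf\dC$, and $\dC$ has a smooth (regular) realization, then $\dC$ is smooth (regular) \cite[Prop.~1.11]{Or23}.
\end{itemize}
Here a smooth (regular) {\sf realization} is a fully faithful functor $\prf\dC\to\prf\dS$ given by a bimodule, with $\dS$ proper and smooth (regular).

A morphism $p:\dC\to\dB$ is a {\sf pp-morphism} if $\dB\in\prf\dC$. For proper $\dC$, it is {\sf respectable} if the restrictions of the objects of $\D_{\cf}(\dB)$ generate $\D_{\cf}(\dC)$.

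We need the following form of the ghost lemma (cf. \cite{Ro}).

\begin{lemma}\label{ghost}
Let $F_0\to F_1\to\dots\to F_n$ be morphisms of exact functors $\T\to\T'$, each of which is zero at an object $G$. Then their composition is zero at every object of $\langle G\rangle_n$.
\end{lemma}
\begin{proof}
Vanishing is preserved by shifts, finite sums and summands. Let $X\to M\to Y$ be a triangle with $X\in\langle G\rangle_{n-1}$ and $Y\in\langle G\rangle_1$. The map $F_0M\to F_1M$ factors through $F_1X$, and $F_1X\to F_nX$ is zero by induction.
\end{proof}

\subsection{Twisted tensor products}

Let $\dR\to\dA$ and $\dR\to\dB$ be morphisms of DG algebras, and let the morphism $\pi_A:\dA\to\dR$ be left inverse to the first of them. Put $\mI_A=\Ker\pi_A$. We always assume that $\dB$ is semi-flat as a left $\dR$--module.

\begin{definition}[{\cite[Def.~2.15]{Or23}}]
A {\sf DG twisted tensor product} $\dA\otimes_{\dR}^{\nabla,\tau}\dB$ is a DG algebra $\dC$ with morphisms of graded $\dR$--rings $i_A:\dA\to\dC$ and $i_B:\dB\to\dC$ such that multiplication $\dA\otimes_{\dR}\dB\to\dC$ is bijective, and both $i_A$ and $p_B=\pi_A\otimes\id:\dC\to\dB$ are morphisms of DG algebras.
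\end{definition}

In this notation $\tau$ records the products $i_B(b)i_A(a)$, and $\nabla=d\,i_B-i_B\,d$. We have $\dR\otimes_{\dA}\dC=\dB$. The two-sided ideal $\mI=\Ker p_B$ equals $\mI_A\dC$, so that
\begin{equation}\label{powers}
\mI^n=\mI_A^n\,\dC\qquad\text{for all } n\ge1.
\end{equation}

\section{Morphisms of DG algebras with nilpotent kernel}

\subsection{Nilpotency up to homotopy}

In this section $p:\dC\to\dB$ is any surjective morphism of DG algebras, and $\iota:\mI\to\dC$ is the inclusion of its kernel. Put $\mI_0=\dC$ and $\mI_n=\mI\Lot_{\dC}\cdots\Lot_{\dC}\mI$ ($n$ factors). Let
\[
\mu_n=\iota^{\otimes n}:\mI_n\longrightarrow\dC
\]
be the induced morphism in $\D(\dC^e)$. It is the composition of the maps $\id\otimes\iota:\mI_{j+1}\to\mI_j$, and also of the maps $\iota\otimes\id$. Hence $\Cone(\mu_n)$ is an iterated extension of the bimodules $\mI_j\Lot_{\dC}\dB$ with $0\le j<n$. It is also an iterated extension of the bimodules $\dB\Lot_{\dC}\mI_j$.

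\begin{definition}
The ideal $\mI$ is {\sf h-nilpotent} if $\mu_n=0$ in $\D(\dC^e)$ for some $n$. It is {\sf weakly h-nilpotent} if there is an $n$ such that $\id_{\mM}\otimes\mu_n:\mM\Lot_{\dC}\mI_n\to\mM$ is zero in $\D(\dC)$ for all $\mM\in\prf\dC$.
\end{definition}

The first property implies the second. If $\dC$ is finite-dimensional with Jacobson radical $J$, its {\sf external radical} is the DG ideal $\mJ_+=J+dJ$.

\begin{lemma}\label{strict}
The ideal $\mI$ is h-nilpotent if it is nilpotent, or if $\dC$ is finite-dimensional and $\mI\subseteq\mJ_+$.
\end{lemma}
\begin{proof}
The morphism $\mu_n$ factors through the ordinary power $\mI^n$, which settles the first case. In the second, the DG ideal $\mJ_-=\{r\in J\mid dr\in J\}$ is nilpotent, and $\mJ_-\to\mJ_+$ is a quasi-isomorphism \cite[Lemma 3.2]{Or23}. So $\iota$ factors in $\D(\dC^e)$ through $\mJ_-\to\dC$, and the first case applies.
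\end{proof}

\begin{lemma}\label{reflect}
Let $\mI$ be h-nilpotent, and let $\dS$ be any DG algebra. An $\dS$-$\dC$--bimodule $\mX$ is perfect if the $\dS$-$\dB$--bimodule $\mX\Lot_{\dC}\dB$ is perfect. Likewise, a $\dC$-$\dS$--bimodule $\mX$ is perfect if $\dB\Lot_{\dC}\mX$ is a perfect $\dB$-$\dS$--bimodule.
\end{lemma}
\begin{proof}
The two statements are symmetric, and we prove the first. Fix a family $\mN_\lambda$ of $\dS$-$\dC$--bimodules. The objects $\mQ\in\D(\dC^e)$ for which
\[
\bigoplus_\lambda\RHom_{\dS^\circ\otimes\dC}(\mX,\mN_\lambda\Lot_{\dC}\mQ)\longrightarrow
\RHom_{\dS^\circ\otimes\dC}\Bigl(\mX,\bigoplus_\lambda\mN_\lambda\Lot_{\dC}\mQ\Bigr)
\]
is a quasi-isomorphism form a thick subcategory. For $\mQ=\mI_j\Lot_{\dC}\dB$ the objects $\mN_\lambda\Lot_{\dC}\mQ$ are restrictions of $\dS$-$\dB$--bimodules. By adjunction and compactness of $\mX\Lot_{\dC}\dB$, these $\mQ$ belong to the subcategory. Therefore so does $\Cone(\mu_n)$. When $\mu_n=0$, this cone has $\dC$ as a summand. Taking $\mQ=\dC$ shows that $\mX$ is compact.
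\end{proof}

\subsection{Criteria for smoothness and regularity}

\begin{proposition}\label{bimod}
If $\mI$ is h-nilpotent, then $\dC$ is smooth if and only if $\dB\Lot_{\dC}\dB\in\prf\dB^e$.
\end{proposition}
\begin{proof}
The bimodule $\dB\Lot_{\dC}\dB$ is the extension of scalars of the diagonal along $\dC^e\to\dB^e$, so it is perfect if $\dC$ is smooth. Conversely, if it is perfect, Lemma \ref{reflect} shows that $\dB$ is a perfect $\dB$-$\dC$--bimodule. Since $\dB=\dB\Lot_{\dC}\dC$, a second application shows that $\dC\in\prf\dC^e$.
\end{proof}

\begin{proposition}\label{crit}
Let $p$ be a surjective pp-morphism.
\begin{itemize}
\item[1)] Suppose $\dB$ is regular. Then $\mI$ is weakly h-nilpotent if and only if $\dC$ is regular and $\dB$ generates $\prf\dC$.
\item[2)] Suppose $\dB$ is smooth. Then $\mI$ is h-nilpotent if and only if $\dC$ is smooth and $\dB$ generates $\prf\dC$.
\end{itemize}
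\end{proposition}
\begin{proof}
The right module $\mI$ is perfect, so the functor $-\Lot_{\dC}\mI$ preserves $\prf\dC$. In particular, every $\mI_j$ is perfect as a right module.

1) Let $\prf\dB=\langle\dB\rangle_m$, and suppose that $\id_{\mM}\otimes\mu_n=0$ for all perfect $\mM$. Then $\mM$ is a summand of $\mM\Lot_{\dC}\Cone(\mu_n)$, which is an iterated extension of the $n$ perfect $\dB$--modules $\mM\Lot_{\dC}\mI_j\Lot_{\dC}\dB$. Hence $\prf\dC=\langle\dB\rangle_{mn}$.

Conversely, if $\dC$ is regular and $\dB$ is a generator, then $\prf\dC=\langle\dB\rangle_n$ for some $n$. The map $\id\otimes p:\dB\to\dB\Lot_{\dC}\dB$ is split by multiplication, so $\id_{\dB}\otimes\iota=0$. Thus the morphisms of functors $(-\Lot_{\dC}\mI_{j+1})\to(-\Lot_{\dC}\mI_j)$ induced by $\iota\otimes\id$ vanish at $\dB$. By Lemma \ref{ghost}, $\id_{\mM}\otimes\mu_n=0$ for all $\mM\in\langle\dB\rangle_n$.

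2) Suppose that $\mI$ is h-nilpotent. By 1) and (F1), $\dB$ generates $\prf\dC$. The $\dB$-$\dC$--bimodule $\dB\otimes\dB$ is perfect, because $\dB\in\prf\dC$. As $\dB$ is smooth, the subcategory generated by this bimodule contains $\dB$. So $\dB=\dB\Lot_{\dC}\dC$ is a perfect $\dB$-$\dC$--bimodule, and $\dC$ is smooth by Lemma \ref{reflect}.

Conversely, suppose that $\dC\in\langle\dC\otimes\dC\rangle_l$ in $\D(\dC^e)$ and that $\dB$ generates $\prf\dC$. By 1) and (F1) there is an $n$ such that all the bimodule morphisms
\[
u_j=\id\otimes\mu_n:\mI_{(j+1)n}\longrightarrow\mI_{jn},\qquad j\ge0,
\]
become zero in the derived category of right modules. They induce morphisms between the endofunctors $-\Lot_{\dC}\mI_{jn}$ of $\D(\dC^e)$. At the free bimodule $\dC\otimes\dC$ these are the images of the $u_j$ under the functor $\dC\otimes-:\D(\dC)\to\D(\dC^e)$, so they vanish. By Lemma \ref{ghost} the composition of $l$ of them vanishes at the diagonal bimodule. This says that $\mu_{ln}=0$.
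\end{proof}

\section{Smooth twisted tensor products}

\subsection{Tor-independence}

\begin{definition}
A product $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$ is {\sf Tor-independent} if the natural map $\dR\Lot_{\dA}\dC\to\dB$ is a quasi-isomorphism.
\end{definition}

This holds if $\dC$ is semi-flat as a left $\dA$--module, which is the property invoked in \cite{Or23}.

\begin{proposition}\label{tor}
The product is Tor-independent in each of the following cases:
\begin{itemize}
\item[(a)] $\nabla=0$;
\item[(b)] $\dR$, $\dA$ and $\dB$ are concentrated in nonpositive degrees;
\item[(c)] there is an exact sequence of DG $\dA$--modules $0\to\mP_m\to\dots\to\mP_0\to\dR\to0$ with semi-projective $\mP_i$.
\end{itemize}
Case {\rm(c)} includes every $\dA$ with zero differential and finite graded global dimension.
\end{proposition}
\begin{proof}
On underlying graded modules the functor $-\otimes_{\dA}\dC$ equals $-\otimes_{\dR}\dB$, so it is exact. In case (a) this identification respects differentials, and $\dC$ is semi-flat. In case (c) the total module of $\mP_\bullet$ is a semi-projective resolution of $\dR$. The finite sequence stays exact after tensoring with $\dC$, which gives the claim.

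In case (b) we show that $\mN\otimes_{\dA}\dC$ is acyclic for every acyclic $\mN$. Since $\mN$ is the union of its acyclic submodules $\tau_{\le j}\mN$, we may assume that it lies in degrees $\le j$. It is then a quotient of a sum of shifts of $\Cone(\id_{\dA})$ lying in degrees $\le j$. The kernel $\mN'$ is again acyclic and lies in degrees $\le j$, and $H^i(\mN\otimes_{\dA}\dC)\cong H^{i+1}(\mN'\otimes_{\dA}\dC)$. Repeating the step, we reach a degree above $j$, where these complexes are zero.
\end{proof}

\begin{example}\label{six}
Let $\operatorname{char}\kk\ne2$, and put
\[
\dC=\kk\langle x,y\rangle/(x^3,\ y^2-1,\ xy+yx),\qquad \deg x=1,\quad\deg y=0,\quad d=\tfrac12[x,-].
\]
Since $x^2$ is central, $d^2=0$. We have $dx=x^2$ and $dy=xy$. The monomials $x^iy^j$ with $i\le2$, $j\le1$ form a basis. Thus $\dC$ is a DG twisted tensor product over $\dR=\kk$ of $\dA=\kk[x]/(x^3)$, with $dx=x^2$, and $\dB=\kk[y]/(y^2-1)\cong\kk\times\kk$. The augmentation $\dA\to\kk$ is a quasi-isomorphism. So both factors are smooth, $\pi_A$ is a pp-morphism, and $\mI^3=0$. (The inclusion $\dA\subset\dC$ imitates cochains of the covering $S^2\to\mathbb{RP}^2$.)

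The cohomology of $\dC$ is spanned by $1$ and $z=x^2y$, so $\dC$ is quasi-isomorphic to its subalgebra $\kk[z]/(z^2)$. The module $\kk$ over this algebra has infinite-dimensional $\Ext^*(\kk,\kk)$ and is not perfect. By (F2), $\dC$ is not regular.

Moreover, $p_B$ is respectable. Indeed, let $\mM\in\D_{\cf}(\kk[z]/(z^2))$ have its lowest cohomology in degree $j$. Write $M^j=dM^{j-1}\oplus H\oplus K$, where the first two summands make up the cocycles. The submodule $H\oplus K\oplus M^{>j}$ is quasi-isomorphic to $\mM$. It is an extension of the trivial module $H$ by the submodule $K\oplus M^{>j}$, which has smaller cohomology. By induction $\kk$ generates $\D_{\cf}$.

Therefore Theorems 2.16 and 3.13 of \cite{Or23} need an additional hypothesis when $\nabla\ne0$. Here $\kk\Lot_{\dA}\dC\cong\dC$ is not quasi-isomorphic to $\dB$.
\end{example}

\subsection{The main criterion}

\begin{theorem}\label{main}
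Let $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$ be a DG twisted tensor product of arbitrary DG algebras, and let $\mI=\Ker p_B$.
\begin{itemize}
\item[1)] If $\mI$ is h-nilpotent, for instance if $\mI_A$ is nilpotent, then $\dC$ is smooth if and only if $\dB\Lot_{\dC}\dB\in\prf\dB^e$.
\end{itemize}
Assume now that the product is Tor-independent and that $\pi_A$ is a pp-morphism. Then $p_B$ is a pp-morphism, and the following hold.
\begin{itemize}
\item[2)] For smooth $\dB$, the ideal $\mI$ is h-nilpotent if and only if $\dC$ is smooth and $\dB$ generates $\prf\dC$.
\item[3)] For regular $\dB$, the ideal $\mI$ is weakly h-nilpotent if and only if $\dC$ is regular and $\dB$ generates $\prf\dC$.
\end{itemize}
\end{theorem}
\begin{proof}
Part 1) follows from Proposition \ref{bimod}, Lemma \ref{strict} and \eqref{powers}. Under the further assumptions $\dB\cong\dR\Lot_{\dA}\dC$ is induced from a perfect $\dA$--module. Hence $p_B$ is a pp-morphism, and Proposition \ref{crit} applies.
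\end{proof}

Together with Lemma \ref{strict}, this gives a sufficient condition that is easy to check.

\begin{corollary}\label{suff}
Let $\dC$ be Tor-independent and let $\pi_A$ be a pp-morphism. Suppose that $\mI_A$ is nilpotent, or that $\dC$ is finite-dimensional and $\mI\subseteq\mJ_+$. If $\dB$ is smooth (regular), then $\dC$ is smooth (regular).
\end{corollary}

By (F1) and (F2), $\pi_A$ is a pp-morphism if $\dA$ is smooth and $\dR$ is proper, or if $\dA$ is regular and proper. A regular finite-dimensional $\dB$ with separable semisimple part is smooth \cite[Cor.~3.12]{Or23}. So the corollary contains the corrected form of \cite[Th.~3.13]{Or23}. The next statement determines when the realization required in \cite[Th.~2.16]{Or23} exists.

\begin{corollary}\label{real}
Let $\dC$ be Tor-independent and proper, let $\pi_A$ be a pp-morphism, and let $p_B$ be respectable. Suppose that $\dB$ is proper and smooth (regular). Then $\D_{\cf}(\dC)=\prf\dC$, and the following are equivalent:
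\begin{itemize}
\item[(1)] $\dC$ is smooth (regular);
\item[(2)] $\dC$ has a smooth (regular) realization;
\item[(3)] $\mI$ is h-nilpotent (weakly h-nilpotent).
\end{itemize}
\end{corollary}
\begin{proof}
By (F2) the perfect $\dC$--module $\dB$ generates $\D_{\cf}(\dC)$, which therefore equals $\prf\dC$. Now (1)$\Leftrightarrow$(3) by Theorem \ref{main}, (2)$\Rightarrow$(1) by (F3), and (1)$\Rightarrow$(2) is trivial.
\end{proof}

For $\nabla=0$ there is a criterion that does not involve the twisting map.

\begin{corollary}
Suppose that $\nabla=0$, that $\mI_A$ is nilpotent, and that $\dB$ is proper. Then $\dC$ is smooth if and only if $\dB$ is smooth and $\dR\Lot_{\dA}\dB$ has finite-dimensional cohomology. Here $\dA$ acts on $\dB$ through $\pi_A$.
\end{corollary}
\begin{proof}
By Proposition \ref{tor}, the underlying complex of $\dB\Lot_{\dC}\dB$ is $\dR\Lot_{\dA}\dB$. The DG morphisms $\dB\to\dC\to\dB$ make the diagonal $\dB$--bimodule a summand of $\dB\Lot_{\dC}\dB$. So if this bimodule is perfect, $\dB$ is smooth. For smooth and proper $\dB$ we have $\prf\dB^e=\D_{\cf}(\dB^e)$. It remains to apply part 1) of Theorem \ref{main}.
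\end{proof}

\begin{example}
If $\dR$ is not proper, smoothness of $\dA$ cannot replace the pp-condition in Corollary \ref{suff}. Take $\dR=\kk[x]\times\kk$, $\dB=\kk\langle x,y\rangle\times\kk$, and
\[
\dA=\begin{pmatrix}\kk[x]&\kk[x]\\0&\kk\end{pmatrix},\qquad
\dC=\begin{pmatrix}\kk\langle x,y\rangle&\kk[x]\\0&\kk\end{pmatrix},
\]
where $y$ acts on $\kk[x]$ by zero. Then $\dC$ is a twisted tensor product with $\nabla=0$ and $\mI_A^2=0$. A triangular algebra with smooth diagonal entries is smooth exactly when its off-diagonal bimodule is perfect \cite[Th.~3.24]{LS1}. So $\dR$, $\dA$ and $\dB$ are smooth. The algebra $\dC$ is not, because the kernel of $\kk\langle x,y\rangle\to\kk[x]$ is a free left module on the infinitely many elements $yx^j$.
\end{example}

\section{Proper DG algebras as twisted tensor products}

\subsection{Relative differential forms}

Let $\dS$ be a DG subalgebra of $\dB$. Let $\Omega$ be the graded algebra generated by $\dB$ and by symbols $\partial b$ of degree $\deg b+1$, linear in $b\in\dB$, subject to
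\[
\partial(bb')=\partial b\cdot b'+(-1)^{\deg b}\,b\cdot\partial b',\qquad \partial c=0\quad\text{for } c\in\dS .
\]
Write $\Omega^n$ for the span of the products containing $n$ such symbols. Then $\Omega$ is the tensor algebra of $\Omega^1$ over $\dB$, and $b\otimes b'\mapsto\partial b\cdot b'$ identifies $(\dB/\dS)\otimes_{\dS}\dB$ with $\Omega^1$ \cite[Sec.~2]{CQ}. Extend $\partial$ and $d$ to derivations of $\Omega$ by $\partial(\partial b)=0$ and $d(\partial b)=-\partial(db)$. We regard $\Omega$ as a DG algebra with differential $D=d+\partial$. The inclusion $\dS\to\Omega$ and the projection $\Omega\to\Omega^0=\dB$ are morphisms of DG algebras.

Let $W=\kk1\oplus\overline W$ be a conilpotent DG coalgebra, with coradical filtration $W_0=\kk1\subset W_1\subset\cdots$. The reduced coproduct sends $\overline W_i$ to $\overline W_{i-1}\otimes\overline W_{i-1}$. The cobar construction $\Cob(W)$ is an augmented DG algebra, freely generated as a graded algebra by $\overline W[-1]$. Morphisms from it to a DG algebra $\Omega$ correspond to twisting cochains. These are the elements $\theta$ of degree one in the convolution DG algebra $\Hom_{\kk}(W,\Omega)$ such that $\theta(1)=0$ and $D(\theta)+\theta*\theta=0$. For an augmented DG algebra $\dA_0$, the reduced bar construction $\Brc(\dA_0)$ is a conilpotent DG coalgebra that computes $\kk\Lot_{\dA_0}\kk$, and $\Cob(\Brc(\dA_0))\to\dA_0$ is a quasi-isomorphism \cite[Sec.~6]{Po}.

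\begin{proposition}\label{forms}
Let $s:W\to\dB$ be a map of complexes such that $s(1)=1$ and the map $W\otimes\dS\to\dB$, $w\otimes c\mapsto s(w)c$, is bijective. Put $\dA=\Cob(W)$. Then $\Omega$ is a DG twisted tensor product $\dA\otimes_{\kk}^{\nabla,\tau}\dB$, it is semi-free as a left $\dA$--module, and $\dS\to\Omega$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
By conilpotency, $s$ has a convolution inverse $s^{-1}:W\to\dB$. In $\Hom_{\kk}(W,\Omega)$ we have $D(s)=\partial\circ s$. Put $\theta=-D(s)*s^{-1}$. Then $\theta(1)=0$, and
\[
D(\theta)=D(s)*D(s^{-1})=-D(s)*s^{-1}*D(s)*s^{-1}=-\theta*\theta .
\]
So $\theta$ defines a morphism of DG algebras $i_A:\dA\to\Omega$. Let $i_B$ be the inclusion of $\Omega^0$.

Since $\dB/\dS\cong\overline W\otimes\dS$, the map $w\otimes b\mapsto\partial s(w)\cdot b$ is a bijection $\overline W\otimes\dB\to\Omega^1$. For $w\in\overline W_i$ we have
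\[
\theta(w)+\partial s(w)\in\partial s(\overline W_{i-1})\cdot\dB .
\]
By triangularity, $w\otimes b\mapsto\theta(w)b$ is also a bijection $\overline W\otimes\dB\to\Omega^1$. As $\Omega^n=\Omega^1\otimes_{\dB}\Omega^{n-1}$, induction shows that
\[
\overline W^{\otimes n}\otimes\dB\longrightarrow\Omega^n,\qquad w_1\otimes\dots\otimes w_n\otimes b\mapsto\theta(w_1)\cdots\theta(w_n)b,
\]
is bijective. Thus multiplication $\dA\otimes\dB\to\Omega$ is bijective, and $\pi_A\otimes\id$ is the projection onto $\Omega^0$. This proves the first claim.

Consider $\mK=i_A(\dA)s(W)\cong\dA\otimes W$. The identity $D(s)=-\theta*s$ reads
\[
D(s(w))=s(dw)-\theta(w)-\sum\theta(w')s(w''),\qquad w\in\overline W,
\]
where $\sum w'\otimes w''$ is the reduced coproduct of $w$. Hence $\mK$ is a left DG $\dA$--submodule, and $\Omega\cong\mK\otimes\dS$. The submodules $\dA\otimes W_i\otimes\dS$ exhaust $\Omega$, and their successive quotients are tensor products of $\dA$ with complexes of vector spaces. So $\Omega$ is semi-free.

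Finally, $\mK/\kk1$ has the subcomplex $\mI_A\otimes1$, with quotient $\dA\otimes\overline W$. The component of the differential from the quotient to the subcomplex is $a\otimes w\mapsto\pm a\,\theta(w)$, which is bijective. Thus $\mK/\kk1$ is the cone of an isomorphism. Therefore $\Omega/\dS\cong(\mK/\kk1)\otimes\dS$ is acyclic.
\end{proof}

\subsection{Construction of the factors}

Proposition \ref{forms} requires an isomorphism of DG modules, and not merely a quasi-isomorphism. We obtain one by an Eilenberg swindle. For an infinite cardinal $\kappa$, let $Z_\kappa$ be the sum of $\kappa$ copies of every shift of $\Cone(\id_{\kk})$. Any complex $V$ of dimension at most $\kappa$ satisfies $V\oplus Z_\kappa\cong H^*(V)\oplus Z_\kappa$. We call a DG module graded-free if its underlying graded module is free.

\begin{lemma}\label{swindle}
Let $\mP$ and $\mQ$ be graded-free DG $\dS$--modules of dimension at most $\kappa$, and put $\mathsf Z=Z_\kappa\otimes\dS$.
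\begin{itemize}
\item[1)] If $\mQ\ne0$, then $Z_\kappa\otimes\mQ\cong\mathsf Z$.
\item[2)] If $\mP$ and $\mQ$ are homotopy equivalent, then $\mP\oplus\mathsf Z\cong\mQ\oplus\mathsf Z$.
\end{itemize}
Both are isomorphisms of DG modules.
\end{lemma}
\begin{proof}
A homogeneous basis of the graded summand $\mQ[1]$ of $\Cone(\id_{\mQ})$, together with the differentials of its elements, is a basis of the whole cone. Hence $\Cone(\id_{\mQ})\cong Z\otimes\dS$ for an acyclic complex $Z$ of dimension at most $\kappa$. This implies 1), and also $\Cone(\id_{\mQ})\oplus\mathsf Z\cong\mathsf Z$.

Let $\mK$ be the cone of a homotopy equivalence $\mQ\to\mP$. The exact sequence
\[
0\to\mQ\to\mP\oplus\Cone(\id_{\mQ})\to\mK\to0
\]
splits as a sequence of graded modules. Since $\mK$ is contractible, it splits as a sequence of DG modules. For the same reason $\mK\oplus\mK[1]\cong\Cone(\id_{\mK})$. As $\mK$ is graded-free, the first paragraph shows that $\mK$ is a summand of $\mathsf Z$. But $\mathsf Z$ is isomorphic to a countable sum of copies of itself, so $\mK\oplus\mathsf Z\cong\mathsf Z$. Adding $\mathsf Z$ to both sides of $\mP\oplus\Cone(\id_{\mQ})\cong\mQ\oplus\mK$ gives 2).
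\end{proof}

\begin{lemma}\label{green}
For every finite-dimensional graded vector space $N$ there is a smooth finite-dimensional augmented DG algebra $\dA_0$, with zero differential, such that $\kk\Lot_{\dA_0}\kk\cong\kk\oplus N$.
\end{lemma}
\begin{proof}
We use one of the generalized Green algebras of \cite[Sec.~4.2]{Or23}. Take the graded quiver with two vertices, one arrow $a=e_1ae_2$ of degree zero, and the space of arrows $U=e_2Ue_1=N[-2]$ in the other direction. Impose the relation $aU=0$, so that $\dA_0=\langle e_1,e_2,a\rangle\oplus U\oplus Ua$. The simple modules fit into exact sequences
\[
0\to U\otimes e_1\dA_0\to e_2\dA_0\to S_2\to0,\qquad 0\to S_2\to e_1\dA_0\to S_1\to0 .
\]
They are therefore perfect, and $\dA_0$ is smooth by Proposition \ref{crit} applied to $\dA_0\to\kk\times\kk$. For the augmentation given by $S_1$, the same sequences yield $\kk\Lot_{\dA_0}\kk\cong\kk\oplus U[2]$.
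\end{proof}

\begin{theorem}\label{univ}
Let $\dS$ be a proper DG algebra with nonzero cohomology over any field $\kk$. There are smooth and proper DG algebras $\dA$ and $\dB$, a DG twisted tensor product $\dC=\dA\otimes_{\kk}^{\nabla,\tau}\dB$, and a quasi-isomorphism of DG algebras $\dS\to\dC$. Moreover:
\begin{itemize}
\item[1)] $\dC$ is semi-free as a left $\dA$--module, and $\pi_A$ is a pp-morphism;
\item[2)] $\dB$ generates $\prf\dC$;
\item[3)] $p_B$ is respectable if and only if $\D_{\cf}(\dS)=\prf\dS$.
\end{itemize}
\end{theorem}
\begin{proof}
Right multiplication defines a morphism $\dS\to\dB_1=\End_{\kk}(\dS)^{\circ}$. The DG algebra $\dB_1$ is quasi-isomorphic to the graded matrix algebra $\End_{\kk}(H^*(\dS))^{\circ}$, so it is smooth and proper. Evaluation at $1$ is a retraction $\dB_1\to\dS$ of right DG $\dS$--modules. Its kernel $\Hom_{\kk}(\dS/\kk,\dS)$ is homotopy equivalent to $N\otimes\dS$, where $N$ is the dual of the finite-dimensional space $H^*(\dS/\kk)$.

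Factor the morphism as $\dS\to\dB_0\to\dB_1$, where the second arrow is a quasi-isomorphism and $\dB_0$ is a semi-free extension of $\dS$. Thus $\dB_0=\bigoplus_{n\ge0}(\dS\otimes V)^{\otimes n}\otimes\dS$, where $V=\bigoplus_{i\ge0}V_i$ and $dV_i$ lies in the subalgebra generated by $\dS$ and $V_{<i}$. Order the words lexicographically by the numbers of their letters from each $V_i$, comparing larger $i$ first. This gives a well-ordered filtration of $\dB_0/\dS$ whose quotients are tensor products of complexes with $\dS$. Hence $\dB_0/\dS$ is semi-projective and graded-free.

The retraction gives a decomposition $\dB_0=\dS\oplus\mP$ with $\mP\cong\dB_0/\dS$. The modules $\mP$ and $N\otimes\dS$ are semi-projective and isomorphic in $\D(\dS)$, so they are homotopy equivalent. Choose an infinite $\kappa\ge\dim\dB_0$ and put
\[
\dB=(\kk\oplus Z_\kappa)\otimes\dB_0,
\]
where $Z_\kappa$ is an ideal of square zero in the first factor. This DG algebra is quasi-isomorphic to $\dB_1$. By Lemma \ref{swindle}, there is an isomorphism of DG $\dS$--modules
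\begin{equation}\label{free}
\dB=\dS\oplus\mP\oplus(Z_\kappa\otimes\dB_0)\cong(\kk\oplus N\oplus Z_\kappa)\otimes\dS
\end{equation}
which is the identity on the first summand.

Take $\dA_0$ from Lemma \ref{green}, and let $W=\Brc(\dA_0)\oplus Z_\kappa$, with $Z_\kappa$ consisting of primitive elements. Then $\overline W\cong N\oplus Z_\kappa$ as a complex, so \eqref{free} provides a map $s$ as in Proposition \ref{forms}. The DG algebra $\dA=\Cob(W)$ is obtained from $\Cob(\Brc(\dA_0))$ by freely adjoining an acyclic complex. By the K\"unneth formula it is quasi-isomorphic to $\dA_0$, hence smooth and proper. Proposition \ref{forms} and (F1) now give the product $\dC=\Omega$, the quasi-isomorphism, and 1).

Restriction along $\dS\to\dC$ is an equivalence of derived categories, and it takes $\dB$ to $(\kk\oplus N)\otimes\dS$. This proves 2). Since $\D_{\cf}(\dB)=\prf\dB$, part 3) follows from 2).
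\end{proof}

\section{Products without a smooth realization}\label{secK3}

To apply Theorem \ref{univ} we need a proper DG algebra $\dS$ which is not regular although $\D_{\cf}(\dS)=\prf\dS$. Sections \ref{s51} and \ref{s52} supply one. In these two sections $\kk$ has characteristic zero and contains elements $\lambda_0,\lambda_1,\lambda_2$ that are linearly independent over $\mathbb Q$.

\subsection{A deformation of a quartic surface}\label{s51}

Let $Y\subset\mathbb P^3$ be a smooth quartic, and let $\sigma$ span $H^2(Y,\cO_Y)$. A class $w\in\Ext^2_{Y\times Y}(\cO_\Delta,\cO_\Delta)$ acts through integral transforms. It gives a morphism $w_F:F\to F[2]$ for every $F\in\D(\Qcoh Y)$.

\begin{lemma}\label{class}
There is a class $w$ such that $w_F\ne0$ for every nonzero coherent sheaf $F$.
\end{lemma}
\begin{proof}
The computation below is a case of the Riemann--Roch formula of \cite{CW}. Let $r:\cO_{Y\times Y}\to\cO_\Delta$ be the restriction. The map $\Ext^2(\cO_\Delta,\cO_{Y\times Y})\to H^2(\cO_{Y\times Y})$ induced by $r$ is Serre dual to $H^2(\cO_{Y\times Y})\to H^2(\cO_\Delta)$. The latter sends both $\sigma\otimes1$ and $1\otimes\sigma$ to $\sigma$. So there is a morphism $c:\cO_\Delta\to\cO_{Y\times Y}[2]$ with $cr=\sigma\otimes1+1\otimes\sigma$. Put $u=rc$.

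The kernel $\cO_{Y\times Y}$ transforms a coherent sheaf $F$ into $V\otimes\cO_Y$, where $V=H^*(Y,F)$. The class $cr$ acts on this object as $\sigma_V\otimes\id+\id_V\otimes\sigma$, where $\sigma_V$ is an endomorphism of $V$ of degree two. The trace map with values in $H^2(\cO_Y)$ is cyclic \cite[Sec.~10.1]{HL} and kills the first summand. Therefore
\[
\Tr(u_F)=\Tr\bigl((cr)_F\bigr)=\chi(F)\,\sigma .
\]
Tensoring $u$ with $\cO(i)\boxtimes\cO(-i)$ gives a class $u^{(i)}$ with $\Tr(u^{(i)}_F)=\chi(F(i))\sigma$. Put $w=\sum_{i=0}^2\lambda_iu^{(i)}$. If $w_F=0$, the Hilbert polynomial of $F$ vanishes at $0$, $1$ and $2$. Its degree is at most two, so it is zero, and $F=0$.
\end{proof}

By \cite{BV,To,LS2} there is a smooth and proper DG algebra $\dE$ with equivalences $\D(\dE)\cong\D(\Qcoh Y)$ and $\D(\dE^e)\cong\D(\Qcoh(Y\times Y))$. They take the diagonal bimodule to $\cO_\Delta$ and tensor functors to integral transforms. They also identify $\D_{\cf}(\dE)=\prf\dE$ with $\D^b(\coh Y)$. We choose $\dE$ to be a semi-free DG algebra. Since $\mathcal Ext^q(\cO_\Delta,\cO_\Delta)=\Lambda^qT_Y$ and $H^2(T_Y)=H^1(\Lambda^2T_Y)=0$, the Hochschild cohomology group $HH^3(\dE)$ vanishes.

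\begin{proposition}\label{deform}
There is a morphism $f:\dE\to\dS$ to a proper DG algebra such that, for every $F\in\D(\Qcoh Y)$, the adjunction unit $\eta$ fits into an exact triangle
\begin{equation}\label{triangle}
F[-2]\xrightarrow{\ \pm w_F\ }F\xrightarrow{\ \eta\ }f_*f^*F\longrightarrow F[-1].
\end{equation}
Here $f^*=-\Lot_{\dE}\dS$, and $f_*$ is the restriction functor.
\end{proposition}
\begin{proof}
The kernel of the multiplication $\dE\otimes\dE\to\dE$ is a semi-free bimodule. Hence for a DG bimodule $\mX$ the complex $\RHom_{\dE^e}(\dE,\mX)$ is given by
\[
\mathfrak g^n(\mX)=\Der^{n-1}(\dE,\mX)\oplus X^n,\qquad(\delta,h)\mapsto\bigl([d,\delta]-(-1)^n\ad h,\ dh\bigr).
\]
Represent $w$ by a cocycle $(\delta_1,h_1)\in\mathfrak g^2(\dE)$. We extend it to formal series $\delta=\sum_{n\ge1}\delta_nt^n$ and $h=\sum_{n\ge1}h_nt^n$, with $(\delta_n,h_n)\in\mathfrak g^2(\dE)$, such that
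\begin{equation}\label{MC}
(d+\delta)^2-\ad h=0,\qquad(d+\delta)(h)=0 .
\end{equation}
For any such series the two left-hand sides $\alpha$, $\beta$ satisfy $[d+\delta,\alpha]=-\ad\beta$ and $(d+\delta)(\beta)=\alpha(h)$. So if they vanish modulo $t^n$, their coefficients at $t^n$ form a cocycle in $\mathfrak g^3(\dE)$. It is a coboundary, and it can be removed by the choice of $(\delta_n,h_n)$. This solves \eqref{MC} by induction.

Let $\dS$ be generated by $\dE$ and by elements $\xi_1,\xi_2,\dots$ of degree one, with the relations $[\xi_n,a]=\delta_n(a)$ for $a\in\dE$. This is a smash product, equal to $\dE\otimes\kk\langle\xi_1,\xi_2,\dots\rangle$ as a left $\dE$--module. Put $\xi=\sum\xi_nt^n$, and extend $d$ by $d\xi=h-\xi^2$. By \eqref{MC},
\[
d[\xi,a]=(\ad h-\delta^2-\delta d)(a)=d\delta(a),\qquad d^2\xi=dh+[\xi,h]=0 .
\]
So $\dS$ is a DG algebra containing $\dE$.

Give $\xi_n$ weight $n$, and let $\dS_{\le n}$ be the DG subbimodule spanned by the monomials of weight at most $n$. Then $\dS_{\le n}/\dS_{\le n-1}=\dE\otimes L_n$, where $L_n$ is the weight $n$ part of $\kk\langle\xi_1,\xi_2,\dots\rangle$ with the differential $d\xi_m=-\sum_{i+j=m}\xi_i\xi_j$. Monomials of weight $n\ge1$ correspond to subsets of $\{1,\dots,n-1\}$. Under this correspondence $L_n$ is a shift of $\Cone(\id_{\kk})^{\otimes(n-1)}$, which is acyclic for $n\ge2$. Therefore $\dS_{\le1}=\dE\oplus\dE\xi_1\to\dS$ is a quasi-isomorphism, and $\dS$ is proper.

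The bimodule $\dS_{\le1}$ is an extension of $\dE[-1]$ by $\dE$. Up to sign, its class is the differential of $(0,\xi_1)\in\mathfrak g^1(\dS_{\le1})$, which equals $(\delta_1,h_1)$. Tensoring with $F$ gives \eqref{triangle}.
\end{proof}

\subsection{Modules over the deformation}\label{s52}

For $\mM\in\D(\dS)$, denote by $\cH^j(\mM)$ the cohomology sheaves of $f_*\mM$. If $F$ is a quasi-coherent sheaf, \eqref{triangle} shows that $\cH^0(f^*F)=\cH^1(f^*F)=F$ and that the other cohomology sheaves vanish.

\begin{proposition}\label{sat}
We have $\D_{\cf}(\dS)=\prf\dS$.
\end{proposition}
\begin{proof}
Let $\mM\in\D_{\cf}(\dS)$, so that $f_*\mM\in\D^b(\coh Y)$. After a shift, $\cH^j(\mM)=0$ for $j\notin[0,b]$. We prove that $\mM$ is perfect by induction on $b$.

Put $F=\cH^0(\mM)$, and let $g:f^*F\to\mM$ be adjoint to the canonical map $F\to f_*\mM$. It induces the identity on $\cH^0$ and some map $\gamma:F\to\cH^1(\mM)$ on $\cH^1$. Suppose that $\gamma=0$. The morphism $f_*g$ factors through $\tau_{\le1}f_*\mM$, and its further composition to $\cH^1(\mM)[-1]$ is zero. So $f_*g$ factors through $\tau_{\le0}f_*\mM=F$, which provides a left inverse to $\eta$. By \eqref{triangle} we get $w_F=0$, and then $F=0$ by Lemma \ref{class}. In particular, $b=0$ forces $\mM=0$.

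Let $b\ge1$ and $\mM'=\Cone(g)$. Then $\cH^0(\mM')=\Ker\gamma$ and $\cH^1(\mM')=\operatorname{Coker}\gamma$, while the other cohomology sheaves are those of $\mM$. As $f^*F$ is perfect, we may replace $\mM$ by $\mM'$. If we repeat this step, the sheaves $\cH^1$ form a chain of quotients of a coherent sheaf, which stabilizes. At that stage $\gamma=0$, and so $\cH^0=0$. The induction hypothesis now applies.
\end{proof}

\begin{proposition}\label{nonreg}
The DG algebra $\dS$ is not regular.
\end{proposition}
\begin{proof}
Let $Q\in\Qcoh Y$ be the injective hull of the structure sheaf of a closed point. It is the union of an increasing sequence of nonzero coherent subsheaves $Q_m$.

We first construct a module $\mM_0$ with $f_*\mM_0\cong Q$. Start with $\mN_0=f^*Q$. Suppose that the only nonzero cohomology sheaves of $\mN_i$ are $\cH^0=\cH^1=Q$. Then $f_*\mN_i\cong Q\oplus Q[-1]$, since $Q$ is injective. Let $\mN_{i+1}$ be the cone of the map $f^*Q[-1]\to\mN_i$ adjoint to the inclusion of the second summand. It has the same cohomology sheaves, and $\mN_i\to\mN_{i+1}$ is bijective on $\cH^0$ and zero on $\cH^1$. The homotopy colimit of the $\mN_i$ is the required $\mM_0$.

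Next, define modules $\mM_j$ with $f_*\mM_j\cong Q$ by the triangles
\[
f^*Q\longrightarrow\mM_j\xrightarrow{\ t_j\ }\mM_{j+1}\longrightarrow f^*Q[1],
\]
where the first map is the counit. The long exact sequence shows that $f_*\mM_{j+1}\cong Q$ again. The counit becomes a split epimorphism under $f_*$, so $f_*t_j=0$. Hence $t_j$ induces zero on $\RHom_{\dS}(\dS,-)$. By Lemma \ref{ghost}, applied to the functors $\RHom_{\dS}(-,\mM_j)$, any composition $\mX\to\mM_0\to\mM_n$ with $\mX\in\langle\dS\rangle_n$ is zero.

Fix $n$. By descending induction on $j$ we find a perfect module $\mX_j$ and a map $\mX_j\to\mM_j$ whose composition to $\mM_n$ is nonzero. For $j=n$ take the map $f^*Q_1\to\mM_n$ adjoint to $Q_1\subset Q$. Given $\mX_j$ with $j>0$, the composition $\mX_j\to\mM_j\to f^*Q[1]$ factors through some $f^*Q_m[1]$, because $\mX_j$ is compact. Define the perfect module $\mX_{j-1}$ by the triangle
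\[
\mX_{j-1}\longrightarrow\mX_j\longrightarrow f^*Q_m[1].
\]
Then $\mX_{j-1}\to\mM_j$ lifts to $\mM_{j-1}$. Its composition to $\mM_n$ is still nonzero, because $\Hom(f^*Q_m[1],\mM_n)=\Hom(Q_m[1],Q)=0$. We arrive at a perfect module $\mX_0\notin\langle\dS\rangle_n$. As $n$ is arbitrary, $\dS$ is not a strong generator.
\end{proof}

\subsection{Necessity of the realization hypothesis}

\begin{theorem}\label{sharp}
Let $\kk$ be a field that is imperfect or has characteristic zero. There is a proper DG twisted tensor product $\dC=\dA\otimes_{\kk}^{\nabla,\tau}\dB$ with the following properties:
\begin{itemize}
\item[1)] $\dA$ and $\dB$ are smooth and proper, and $\dC$ is semi-free as a left $\dA$--module;
\item[2)] $\pi_A$ is a pp-morphism, and $p_B$ is respectable;
\item[3)] $\dC$ is not smooth, and in characteristic zero it is not regular.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{univ}, it suffices to find a proper $\dS$ with $\D_{\cf}(\dS)=\prf\dS$ that has property 3). In characteristic zero, construct $\dS$ as above over the finite extension $\kk(\sqrt[3]{2})$, with $\lambda_i=(\sqrt[3]{2})^i$, and regard it as a DG algebra over $\kk$. This changes neither $\prf\dS$ nor $\D_{\cf}(\dS)$, so Propositions \ref{sat} and \ref{nonreg} apply. If $\kk$ is imperfect of characteristic $p$, let $\dS$ be a purely inseparable field extension of degree $p$. It is regular and proper, but it is not perfect over $\dS^e\cong\dS[\varepsilon]/(\varepsilon^p)$.
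\end{proof}

Thus the realization hypothesis cannot be removed from Theorem 2.16 or Corollary 2.5 of \cite{Or23}, and the equivalent conditions of Corollary \ref{real} can fail.

\subsection{Final remarks}\label{final}

Theorem \ref{main} holds over every field, but Theorem \ref{sharp} leaves two cases undecided. The first is that of a perfect field of positive characteristic, where the trace argument of Lemma \ref{class} breaks down. By Theorem \ref{univ} and Corollary \ref{real}, an example exists over such a field exactly when there is a proper non-smooth DG algebra $\dS$ over it with $\D_{\cf}(\dS)=\prf\dS$. The second is the case $\nabla=0$. Our construction uses the deformed differential in an essential way, and we do not know whether the conditions of Corollary \ref{real} hold automatically when $i_B$ is a morphism of DG algebras.

\end{document}
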